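\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Eps}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\supp}{supp}

\title{Short Proofs for Degree-Bounded Generalized Polymatroids\\ and the Metric Many-Visits TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Berger, Mnich and Vincze (2019) showed how to find an integral element of a g-polymatroid that costs no more than the optimum and misses given degree bounds by at most $2\Delta-1$, or by at most $\Delta-1$ if the bounds are one-sided. From this they derived a $1.5$-approximation for the metric \textsc{Many-Visits TSP}.

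We give short, mutually independent proofs of both results. All three degree guarantees follow from one count, with no laminar families and no operations on the g-polymatroid during the algorithm. The $1.5$-approximation needs neither polymatroids nor an LP relaxation. It takes a minimum spanning tree, adds copies of the cheapest edge at each city and one minimum-cost $b$-matching, and shortcuts.
\end{abstract}

\section{Introduction}

Degree constraints make the minimum spanning tree problem $\mathsf{NP}$-hard, but it becomes tractable again if they may be violated slightly. Goemans~\cite{Goemans} obtained a tree of cost at most the optimum with additive violation~$2$, and Singh and Lau~\cite{SL} lowered this to~$1$ by iterative relaxation. Kir\'aly, Lau and Singh~\cite{KLS} carried the method over to matroid bases constrained by a hypergraph of maximum degree~$\Delta$. Their violation is $2\Delta-1$ for two-sided bounds and $\Delta-1$ for one-sided bounds. Recently, B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT} adapted the two-sided argument to real weights.

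B\'erczi, Berger, Mnich and Vincze~\cite{BBMV} extended the results of~\cite{KLS} to generalized polymatroids (g-polymatroids) with multiplicities, and applied the extension to the \textsc{Many-Visits TSP}; see also~\cite{BMVpath}. The purpose of this paper is to prove their two main results more simply.

\subsection*{Our results}

An instance of the \textsc{Bounded Degree g-polymatroid Element Problem with Multiplicities} consists of a g-polymatroid $Q(p,b)\subseteq\R^S$, costs $c\in\mathbb{Q}^S$ and a hypergraph $(S,\Eps)$. Each $\eps\in\Eps$ carries integer bounds $f(\eps),g(\eps)$ and a vector $m_\eps\in\Z^S_{\geq0}$ that vanishes outside~$\eps$. One asks for a cheapest integral $x\in Q(p,b)$ with $f(\eps)\leq m_\eps\cdot x\leq g(\eps)$ for all $\eps\in\Eps$. We assume that the instance is feasible and that
\[
  \Delta:=\max_{s\in S}\sum_{\eps\in\Eps}m_\eps(s)\geq1 .
\]

\begin{theorem}[\cite{BBMV}]\label{thm:two}
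One can find in polynomial time an integral $z\in Q(p,b)$ whose cost does not exceed the optimum and which satisfies $f(\eps)-2\Delta+1\leq m_\eps\cdot z\leq g(\eps)+2\Delta-1$ for all $\eps\in\Eps$.
\end{theorem}

\begin{theorem}[\cite{BBMV}]\label{thm:one}
If the instance has only lower bounds, the guarantee of Theorem~\ref{thm:two} improves to $m_\eps\cdot z\geq f(\eps)-\Delta+1$. If it has only upper bounds, it improves to $m_\eps\cdot z\leq g(\eps)+\Delta-1$.
\end{theorem}

The proof in~\cite{BBMV,BMVpath} maintains a g-polymatroid under deletion, contraction and intersection with a cube. It uncrosses two kinds of tight sets into a laminar family, and then runs three separate counting arguments. Our proof keeps one base polyhedron throughout, and a single count (Lemma~\ref{lem:light}) shows that every fractional vertex has a degree constraint that can be dropped.

The method is still iterative relaxation, in the tradition of Beck and Fiala~\cite{BF}, and its ingredients are known. The chain of tight sets and the linear dependence in the case of equality appear in~\cite{KLS}. Fractional counting is due to Bansal, Khandekar and Nagarajan~\cite{BKN}, and the restriction to a unit box is from~\cite{BBMV}. For spanning trees, an algorithm that drops a constraint in every round is described in~\cite{LRS}. Our contribution to these two theorems is an arrangement in which one argument covers all cases.

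For the second result we take a different route altogether. In the metric \textsc{Many-Visits TSP}, each city $v$ has a request $r(v)\geq1$, written in binary, and one asks for a cheapest closed walk with exactly $r(v)$ visits to each $v$.

\begin{theorem}[\cite{BBMV}]\label{thm:tsp}
The metric \textsc{Many-Visits TSP} can be approximated within a factor of $1.5$ in polynomial time.
\end{theorem}

Replacing each $v$ by $r(v)$ clones and applying the algorithm of Christofides~\cite{Chr} and Serdyukov~\cite{Ser} gives this ratio, but the cloned instance has exponential size. The proof in~\cite{BBMV} instead applies Theorem~\ref{thm:one} to a polymatroid of connected multigraphs; that paper also reports an unpublished approach of Zenklusen. The simplest earlier proof we know is by Pillai and Singh~\cite{PS}. They solve a Held--Karp relaxation, set aside edges until the requests are small, show that the remaining fractional solution lifts to the cloned instance, and invoke an LP-relative guarantee for the TSP such as Wolsey's~\cite{Wol}. In work on exact algorithms, Kowalik et al.~\cite{Kow} reduce to small degree demands by a proximity argument.

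We observe that the requests need not be reduced at all. In a spanning tree of the cloned instance, all but one of the clones of $v$ can be leaves attached to a nearest neighbour of $v$. The matching step then becomes a $b$-matching problem on the original cities. Both parts are compared directly with an optimal tour, as in the single-visit case.

Sect.~\ref{sec:pre} fixes notation, and Sect.~\ref{sec:poly} contains the facts we need about base polyhedra. Theorems~\ref{thm:two} and~\ref{thm:one} are proved in Sect.~\ref{sec:round}. Theorem~\ref{thm:tsp} is proved in Sect.~\ref{sec:tsp}, which depends only on Sect.~\ref{sec:pre}. Sect.~\ref{sec:disc} has some closing remarks.

\section{Preliminaries}\label{sec:pre}

For $x\in\R^S$ and $Y\subseteq S$, put $x(Y)=\sum_{s\in Y}x(s)$, and let $\chi_Y$ be the characteristic vector of $Y$. Floors and ceilings of vectors are taken coordinatewise.

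In the \textsc{Many-Visits TSP}, $G=(V,E)$ is the complete graph on $n$ vertices with a loop at each vertex. We assume $n\geq2$, as the case $n=1$ is trivial. The costs $c\in\mathbb{Q}^E_{\geq0}$ satisfy $c(uw)\leq c(uv)+c(vw)$ for all $u,v,w\in V$, not necessarily distinct. Loops may have positive cost. A \emph{multigraph} is a vector $z\in\Z^E_{\geq0}$. Its cost is $c\cdot z$, its degree $d_z(v)$ counts loops twice, and it is \emph{connected} if $(V,\supp(z))$ is.

A \emph{closed walk} is a cyclic sequence $(v_1,\dots,v_k)$ of vertices, with edges $v_{i-1}v_i$ for $1\leq i\leq k$, where $v_0=v_k$. Thus $(v)$ is a loop and $(u,v)$ uses $uv$ twice; the empty walk is allowed. The entries are called \emph{visits}, and each visit to $v$ contributes $2$ to the degree of $v$. Deleting a visit, or \emph{shortcutting}, never increases the cost. A \emph{tour} is a closed walk with $r(v)$ visits to each $v$, and $\OPT$ is the minimum cost of a tour. By Euler's theorem, the edge multisets of tours are exactly the connected multigraphs with $d_z=2r$. As in~\cite{BBMV}, a tour is output in this compact form.

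For $\beta\in\Z^V_{\geq0}$, a \emph{perfect $\beta$-matching} is a multigraph $M$ with $d_M=\beta$. We use the classical fact that \emph{a minimum-cost perfect $\beta$-matching, if one exists, can be found in polynomial time when $\beta$ is written in binary}; see Anstee~\cite{Ans} or~\cite[Chapter~31]{Sch}.\footnote{Loops can be avoided by splitting each $v$ into two twins with demands $\floor{\beta(v)/2}$ and $\ceil{\beta(v)/2}$, joined by an edge of cost $c(vv)$. Nothing is lost, since a perfect $\beta$-matching has at most $\floor{\beta(v)/2}$ loops at $v$.}

\section{Polyhedral background}\label{sec:poly}

Let $p,b:2^S\to\Z$ be given by evaluation oracles, with $p(\emptyset)=b(\emptyset)=0$. Suppose that $b$ and $-p$ are submodular, and that the \emph{cross-inequality} $b(X)-p(Y)\geq b(X-Y)-p(Y-X)$ holds for all $X,Y\subseteq S$. The \emph{g-polymatroid} of $(p,b)$ and the \emph{base polyhedron} of $b$ are the polytopes
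\begin{align*}
  Q(p,b)&=\{x\in\R^S: p(Y)\leq x(Y)\leq b(Y)\text{ for all }Y\subseteq S\},\\
  B(b)&=\{x\in\R^S: x(S)=b(S),\ x(Y)\leq b(Y)\text{ for all }Y\subseteq S\}.
\end{align*}

Every g-polymatroid is a projection of a base polyhedron, as noted by Fujishige~\cite{Fuj}. Indeed, let $S'=S\cup\{s_0\}$ for a new element $s_0$, and put $b'(Y)=b(Y)$ and $b'(S'-Y)=-p(Y)$ for $Y\subseteq S$. Then $b'$ is submodular: according as neither, both or just one of two sets contains $s_0$, the required inequality is the submodularity of $b$, that of $-p$, or the cross-inequality. By the definition of $b'$,
\begin{equation}\label{eq:lift}
  B(b')=\{(x,-x(S)):x\in Q(p,b)\}.
\end{equation}

We use one algorithmic fact, which follows from submodular minimization and the ellipsoid method~\cite[Chapters~6 and~10]{GLS}: \emph{over a non-empty intersection of a base polyhedron with explicitly listed rational half-spaces, a vertex minimizing a given linear function can be found in polynomial time.}

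Given $x\in B(b)$, call $Y\subseteq S$ \emph{tight} if $x(Y)=b(Y)$. The following lemma is standard.

\begin{lemma}\label{lem:blocks}
Let $x\in B(b)$ and $F=\{s\in S:x(s)\notin\Z\}$. There is a partition $\cC$ of $F$ into non-empty sets such that $x(C)\in\Z$ for every $C\in\cC$, and $Y\cap F$ is a union of members of $\cC$ for every tight set $Y$.
\end{lemma}

\begin{proof}
If $X$ and $Y$ are tight, then so are $X\cap Y$ and $X\cup Y$, because
\[
  x(X\cap Y)+x(X\cup Y)=b(X)+b(Y)\geq b(X\cap Y)+b(X\cup Y).
\]
Take a maximal chain $\emptyset=Z_0\subset\dots\subset Z_k=S$ of tight sets, and let $D_i=Z_i-Z_{i-1}$. Each $x(D_i)=b(Z_i)-b(Z_{i-1})$ is an integer. If $Y$ is tight, then so is $Z_{i-1}\cup(Y\cap Z_i)$, which by maximality equals $Z_{i-1}$ or $Z_i$. Hence $Y$ contains $D_i$ or is disjoint from it. The non-empty sets $D_i\cap F$ form the required partition.
\end{proof}

\section{Approximating Degree-Bounded g-polymatroid Elements}\label{sec:round}

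By~\eqref{eq:lift}, we may assume that the g-polymatroid is a base polyhedron $B(b)\subseteq\R^S$. The new element gets cost $0$ and lies in no hyperedge, so the optimum and $\Delta$ are unchanged. We read a missing bound as $f=-\infty$ or $g=+\infty$. For $\Eps'\subseteq\Eps$ and vectors $\ell,u$ with integer or infinite entries, consider the program
\begin{equation}\label{eq:lp}\tag{LP}
  \min\bigl\{c\cdot x:\ x\in B(b),\ \ \ell\leq x\leq u,\ \ f(\eps)\leq m_\eps\cdot x\leq g(\eps)\text{ for all }\eps\in\Eps'\bigr\}.
\end{equation}
To measure the harm that rounding $x$ can do, define
\[
  w_x=\begin{cases}
    x-\floor{x}&\text{if the instance has only lower bounds,}\\
    \ceil{x}-x&\text{if it has only upper bounds,}\\
    \frac12(\ceil{x}-\floor{x})&\text{if it has both.}
  \end{cases}
\]
The third vector is the average of the first two. Call a hyperedge $\eps$ \emph{light at $x$} if $m_\eps\cdot w_x<\Delta$.

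\begin{lemma}\label{lem:light}
If $x$ is a non-integral vertex of~\eqref{eq:lp}, then some $\eps\in\Eps'$ is light at $x$.
\end{lemma}

\begin{proof}
Take $F\neq\emptyset$ and $\cC$ from Lemma~\ref{lem:blocks}. The vector $w_x$ is positive on $F$ and zero elsewhere. For $C\in\cC$, both $(x-\floor{x})(C)$ and $(\ceil{x}-x)(C)$ are integers smaller than $|C|$, so $w_x(C)\leq|C|-1$. If no hyperedge of $\Eps'$ is light, then
\begin{equation}\label{eq:count}
  |\Eps'|\ \leq\ \sum_{s\in F}w_x(s)\sum_{\eps\in\Eps'}\frac{m_\eps(s)}{\Delta}\ \leq\ w_x(F)\ \leq\ |F|-|\cC| .
\end{equation}
Consider the following homogeneous system for a vector $h\in\R^S$ that vanishes outside $F$:
\[
  h(C)=0\quad(C\in\cC),\qquad\qquad m_\eps\cdot h=0\quad(\eps\in\Eps').
\]
It has $|F|$ unknowns and, by~\eqref{eq:count}, at most $|F|$ equations. If it has exactly $|F|$ equations, then equality holds throughout~\eqref{eq:count}, so $\sum_{\eps\in\Eps'}m_\eps(s)=\Delta$ for all $s\in F$. The equations are then dependent, since the second group sums to $\Delta$ times the sum of the first. In either case there is a solution $h\neq0$.

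By Lemma~\ref{lem:blocks}, $h(Y)=0$ for every tight set $Y$, including $S$. Also, $\ell(s)<x(s)<u(s)$ for $s\in F$. Hence $x+th$ and $x-th$ are both feasible for small $t>0$, and $x$ is not a vertex.
\end{proof}

\begin{algorithm}[ht]
\caption{Rounding with one-sided or two-sided degree bounds.}\label{alg:round}
\begin{algorithmic}[1]
  \Statex \textbf{Input:} A base polyhedron $B(b)$, costs $c$, hyperedges $\Eps$ with bounds and multiplicities.
  \Statex \textbf{Output:} An integral $z\in B(b)$.
  \State Set $\Eps'\gets\Eps$, $\ell\gets-\infty$, $u\gets+\infty$, and let $x$ be an optimal vertex of~\eqref{eq:lp}.
  \While{$x$ is not integral}
    \State Set $\ell\gets\floor{x}$ and $u\gets\ceil{x}$, and remove from $\Eps'$ all hyperedges that are light at $x$.
    \State Let $x$ be an optimal vertex of the new~\eqref{eq:lp}.
  \EndWhile
  \State \textbf{return} $z=x$
\end{algorithmic}
\end{algorithm}

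\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:one}]
We run Algorithm~\ref{alg:round}. The first program is a relaxation of the problem, and each $x$ is feasible for the next program. So all the programs are feasible, and $c\cdot x$ never exceeds the optimum.

\medskip\noindent\textbf{Termination and time complexity.}
By Lemma~\ref{lem:light}, every iteration removes a hyperedge. Thus at most $|\Eps|+1$ programs are solved. The finite entries of $\ell$ and $u$ are rounded coordinates of points of $B(b)$, so they have polynomial size, and each program takes polynomial time.

\medskip\noindent\textbf{Correctness.}
A hyperedge that is never removed satisfies its bounds. Suppose that $\eps$ is removed at the point $x$. Then $f(\eps)\leq m_\eps\cdot x\leq g(\eps)$. The successive boxes $[\ell,u]$ are nested, so the output satisfies $\floor{x}\leq z\leq\ceil{x}$. In the three cases of the definition of $w_x$, this gives respectively
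\[
  m_\eps\cdot(x-z)\leq m_\eps\cdot w_x<\Delta,\qquad
  m_\eps\cdot(z-x)\leq m_\eps\cdot w_x<\Delta,\qquad
  |m_\eps\cdot(z-x)|\leq 2m_\eps\cdot w_x<2\Delta .
\]
Since $m_\eps\cdot z$ and the bounds are integers, the violation is at most $\Delta-1$, $\Delta-1$ and $2\Delta-1$, respectively.
\end{proof}

\section{A Direct \texorpdfstring{$1.5$}{1.5}-Approximation for the Metric Many-Visits TSP}\label{sec:tsp}

We first check that exponentially many shortcuts can be carried out in polynomial time. The idea of shortcutting many copies of a closed walk at once is also used in~\cite{BMVmulti}. Here only walks with at most two visits are repeated.

\begin{lemma}\label{lem:short}
Let $z$ be a connected multigraph with even degrees and $d_z\geq2r$. Then a tour of cost at most $c\cdot z$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Write $z=z'+2z''$ for multigraphs $z',z''$ with $z'(e)\in\{1,2\}$ for all $e\in\supp(z)$. Then $z'$ is connected and has even degrees, so it has an Euler walk $W$. Store $z$ as a list of closed walks with multiplicities: one copy of $W$, and $z''(uv)$ copies of $(u,v)$ for each $uv\in\supp(z'')$. Mark one visit to each vertex in $W$.

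Suppose that a vertex $v$ has $r(v)+\sigma$ visits in total, with $\sigma>0$. Since $r(v)\geq1$, some listed walk has an unmarked visit to $v$. If this walk has $\mu$ copies, delete that visit from $\min\{\sigma,\mu\}$ of them. Repeat until every $v$ has exactly $r(v)$ visits. The cost does not increase, and $W$ still visits every vertex, so the walks sum to a connected multigraph with degrees $2r$.

A step with $\sigma<\mu$ finishes its vertex and adds to the list a walk of length at most $1$. This happens at most $n$ times. Every other step shortens a listed walk, and the listed walks initially have total length at most $4|E|$, ignoring multiplicities. So there are $O(n^2)$ steps.
\end{proof}

\begin{algorithm}[ht]
\caption{The Christofides--Serdyukov algorithm with many visits.}\label{alg:tsp}
\begin{algorithmic}[1]
  \Statex \textbf{Input:} The graph $G$, metric costs $c$, requests $r$.
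  \Statex \textbf{Output:} A tour of cost at most $1.5\cdot\OPT$.
  \State Find a minimum spanning tree $T$ and, for each $v$, a cheapest edge $e_v$ at $v$ (possibly the loop).
  \State Set $y\gets\chi_T+\sum_{v\in V}(r(v)-1)\chi_{\{e_v\}}$.
  \State For each $v$, choose $\beta(v)\in\{r(v)-1,\,r(v)\}$ with the same parity as $d_y(v)$.
  \State Find a minimum-cost perfect $\beta$-matching $M$.
  \State \textbf{return} the tour obtained from $y+M$ by Lemma~\ref{lem:short}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
We run Algorithm~\ref{alg:tsp} and compare it with an optimal tour $(v_1,\dots,v_k)$.

\medskip\noindent\textbf{The tree and the cheapest edges.}
Assign the edge $v_{i-1}v_i$ of the optimal tour to its $i$-th visit. The edges assigned to the first visits of the vertices other than $v_1$ form a spanning tree, so they cost at least $c(T)$. Each vertex $v$ has $r(v)-1$ later visits, and the edge assigned to each of them costs at least $c(e_v)$. Hence $c\cdot y\leq\OPT$.

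\medskip\noindent\textbf{The matching.}
Since $0\leq\beta\leq r$, the optimal tour can be shortcut to a closed walk with exactly $\beta(v)$ visits to each $v$. Its length $\beta(V)$ has the parity of $\sum_v d_y(v)$, and so is even. Colour its edges alternately red and blue. Every visit lies between a red and a blue edge, so each colour class is a perfect $\beta$-matching. Hence $M$ exists and $c\cdot M\leq\OPT/2$.

\medskip\noindent\textbf{Feasibility, cost and complexity.}
The multigraph $y+M$ contains $T$, so it is connected. Its degrees are even by the choice of $\beta$. The tree, the copies of $e_v$ and the matching give
\[
  d_{y+M}(v)\ \geq\ 1+(r(v)-1)+(r(v)-1)\ =\ 2r(v)-1,
\]
and therefore $d_{y+M}(v)\geq2r(v)$ by parity. So Lemma~\ref{lem:short} applies and yields a tour of cost at most $c\cdot y+c\cdot M\leq1.5\cdot\OPT$. With multiplicities stored in binary, every step takes polynomial time.
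\end{proof}

\section{Discussion}\label{sec:disc}

Algorithm~\ref{alg:round} does slightly better than Theorem~\ref{thm:two} requires. With two-sided bounds, a light hyperedge has total multiplicity at most $2\Delta-1$ on the fractional coordinates, and each of these coordinates moves by strictly less than $1$. Hence $|m_\eps\cdot(z-x)|<2\Delta-1$, and the violation is at most $2\Delta-2$.

When all requests equal $1$, Algorithm~\ref{alg:tsp} is exactly the algorithm of Christofides and Serdyukov, so its analysis is tight. The heavier methods remain useful for other purposes: degree-bounded multigraphs handle the path version~\cite{BMVpath}, and the reduction of Pillai and Singh~\cite{PS} also transfers LP-relative ratios below $1.5$.

\end{document}
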